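\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mb}{\overline{\mathscr{M}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{On the boundary dimension of Teichm\"uller domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bounded Runge domain biholomorphic to the Teichm\"uller space of genus two has boundary of upper box dimension at least $5+\ep$, where $\ep>0$ does not depend on the domain. We also construct a bounded realization of this space whose boundary has Hausdorff dimension exactly $5$.
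\end{abstract}

\maketitle

\section{Introduction}

Let $\T_{g,n}$ be the Teichm\"uller space of surfaces of genus $g$ with $n$ punctures, and let $d=3g-3+n\ge2$. By the work of L. Bers it is biholomorphic to a bounded domain in $\C^d$. We call any such domain a \emph{realization}, and ask how regular its boundary can be.

For closed surfaces, S.-T. Yau observed that the boundary cannot be $C^2$-smooth \cite{Yau}, and V. Markovic proved that no realization is convex \cite{Mark}. S. Gupta and H. Seshadri \cite{GS} excluded locally strictly convex boundary points, and conjectured that there are no locally convex ones. Their conjecture was recently proved by Kuai, Liu, Pu and Wang \cite{KLPW}, following \cite{LPW}.

These results concern boundaries that are locally Lipschitz graphs. They suggest a stronger statement, that the boundary is always a fractal:

\begin{conj}\label{conj}
The boundary of any realization of a Teichm\"uller space of dimension $d\ge 2$ has upper box dimension greater than $2d-1$.
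\end{conj}

Say that $\om\subset\C^d$ has \emph{simply connected slices} if, in suitable linear coordinates, every line parallel to the $z_1$-axis meets $\om$ in a set whose components are simply connected. Pseudoconvex Runge domains have this property, and the Bers embedding is such a domain \cite{Shiga}. Our main result proves the conjecture for this class in genus two, with a uniform gap.

\begin{thm}\label{thm1}
Let $\T$ be one of the spaces $\T_{2,0}\cong\T_{0,6}$ and $\T_{1,2}\cong\T_{0,5}$, and let $d=\dim_\C\T$. There is an $\ep>0$ such that every realization $\om$ of $\T$ with simply connected slices satisfies
\[
\int_\om \operatorname{dist}(z,\partial\om)^{-1+\ep}\,dV=\infty .
\]
In particular, $\partial\om$ has upper box dimension at least $2d-1+\ep$.
\end{thm}

This is an analogue of R. Bowen's theorem \cite{Bowen} that the limit set of a cocompact quasi-Fuchsian surface group is a circle or has dimension greater than one. Here, however, the group is not assumed to act on the boundary. Bowen's theorem is about Hausdorff dimension, and one might expect the same of Theorem \ref{thm1}. Our second result shows that this is false.

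\begin{thm}\label{thm2}
Every $\T_{g,n}$ with $g\le2$ has a realization with simply connected slices whose boundary has Hausdorff dimension exactly $2d-1$. Likewise, the universal cover of any Kodaira fibration is biholomorphic to a bounded domain in $\C^2$ whose boundary has Hausdorff dimension $3$.
\end{thm}

\textbf{Remark.} We do not prove Conjecture \ref{conj} in full. The hypothesis on slices is needed for the identity in Lemma \ref{identity}. The restriction on the surface is needed in \S5, notably in Lemma \ref{face}, which uses that no boundary stratum of moduli space is the product of a factor of dimension one and a factor of higher dimension.

\medskip

\textbf{Outline of proof.} As in the work of S. Frankel \cite{Frankel}, K.-T. Kim \cite{Kim} and Gupta--Seshadri, we rescale to produce a flow of automorphisms, and appeal to Royden's theorem. There is no smooth boundary point at which to rescale. Instead, if the integral in Theorem \ref{thm1} is finite for small $\ep$, we use its integrand as a measure and rescale at typical points. This is in the spirit of Patterson's measure \cite{Patterson} and of Garnett's harmonic measures on foliations \cite{Garnett}. An integral identity shows that typical slices look like half-planes (\S3). Pseudoconvexity then turns the translations of these half-planes into automorphisms of the limit (\S4).

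The main difficulty is that the measure may escape to infinity in moduli space, where the limits do have flows. We show in \S5 that the slices would then run parallel to the boundary divisor. The negativity of its normal bundle forces mass back towards the strata where there are no such flows, and a balance of fluxes gives a contradiction.

Theorem \ref{thm2} is proved in \S6 by conformal welding. Different fibres of the Bers fibre space are made smooth at different scales. For related differences between Hausdorff and box dimension under holomorphic motions, see \cite{FRY}, \cite{RY}.

\section{Preliminaries}

Until \S6, let $\T=\T_{0,N}$ with $N\in\{5,6\}$, so $d=N-3$. We give the upper half-plane $\HH$ curvature $-1$. Distances in $\T$ are Kobayashi distances. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Depth functions}

The space $\T$ is the universal cover of the moduli space $\M$ of $N$ ordered points on the sphere. We use standard facts on its smooth compactification $\Mb$ by stable curves (see \cite{Keel}). The boundary has normal crossings. Its components $D_\alpha$ are indexed by the splittings $\alpha$ of the $N$ points into two sets of size at least two. The \emph{type} of $\alpha$ is the size of the smaller set. Distinct divisors of type $3$ are disjoint. Cross-ratios extend to maps $\Mb\to\mathbb P^1$ and supply local coordinates.

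Fix a Hermitian metric on $\Mb$. Along a holomorphic map $\HH\to\M$, let $\sigma$ be the norm of the derivative in this metric, and let $\nabla,\Delta$ be the hyperbolic gradient and Laplacian.

\begin{lem}\label{depth}
There are smooth functions $y_\alpha:\M\to[0,\infty)$, called \emph{depths}, and a constant $L_0$ such that the following hold along every holomorphic disc, for all $L\ge L_0$.
\begin{enumerate}
\item The function $y_\alpha$ extends smoothly to $\Mb\setminus D_\alpha$, and $y_\alpha+\log|q|$ is smooth for any local equation $q$ of $D_\alpha$. At each point, the divisors with nonzero depth have a common point. So at most $d$ depths are nonzero.
\item $\sigma\le C$, $|\nabla y_\alpha|\le C(1+y_\alpha)$ and $|\Delta y_\alpha|\le C\sigma^2$. Where $y_\alpha\ge L_0$ we have $\Delta y_\alpha\le0$.
\item Where $d$ depths are at least $L$, we have $\sigma\le Ce^{-L/2}$.
\item Where $y_\alpha\ge L$, we have $-\Delta y_\alpha\ge c\sigma^2-Ce^{-L/2}$, provided that $N=5$, or $\alpha$ has type $3$, or $y_\gamma\ge L$ for some $\gamma\neq\alpha$ of type $2$.
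\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha=\{I,I^c\}$ consider the cross-ratios
\[
\lambda=\frac{(x_i-x_j)(x_k-x_l)}{(x_i-x_k)(x_j-x_l)},\qquad i\ne j\in I,\quad k\neq l\in I^c .
\]
Their common zero set is $D_\alpha$, and near each point of $D_\alpha$ one of them is a local equation $q$. Let $y_\alpha$ be the composition of $-\frac12\log\sum|\lambda|^2$ with a smooth nondecreasing function that vanishes below $L_0-1$ and is the identity above $L_0$. For large $L_0$ this gives (1).

The Schwarz--Pick lemma for cross-ratios gives $\sigma\le C$ and $|\nabla q|\le C|q|\log(1/|q|)$. Near $D_\alpha$, the form $-dd^cy_\alpha$ is a positive multiple of the pullback of the Fubini--Study form by the map $[\lambda/q]$. This proves (2) and (3).

On $D_\alpha$, with the node placed at $\infty$ on both components, this map is $[x_i-x_j]\otimes[x_k-x_l]$. If a component has three special points besides the node, the corresponding factor embeds its moduli space $\mathbb P^1$ linearly. So the map is an immersion on $D_\alpha$ in the first two cases of (4), and on $D_\alpha\cap D_\gamma$ in the third. The velocity of the disc is within $Ce^{-L/2}$ of a tangent vector to this submanifold, and (4) follows.
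\end{proof}

We write $|y|=\max_\alpha y_\alpha$ and
\[
s_\alpha=\frac{|\nabla y_\alpha|}{1+y_\alpha},\qquad s^2=\sigma^2+\sum_\alpha s_\alpha^2 .
\]
By (1), $s_\alpha\le C_L\sigma$ where $y_\alpha\le L$. A positive function $W$ on $\T$ is \emph{tempered} if $\log W$ is Lipschitz. For a family of functions we require a uniform Lipschitz constant. By (2), $1+y_\alpha$ is tempered.

\subsection{Limits of Teichm\"uller space}

\begin{lem}\label{model}
Every sequence $x_j\in\T$ has a subsequence with the following data, called a \emph{model}: a manifold $X$, equal to $\T$, to $\HH^d$, or (if $N=6$) to $\HH\times\T_{0,5}$; holomorphic maps $\pi_j:\T\to X$ with $\pi_j(x_j)$ convergent; and holomorphic right inverses $\iota_j$, defined on simply connected domains exhausting $X$, with $\iota_j\pi_j(x_j)=x_j$.

For each $R$, the balls $B(x_j,R)$ eventually lie in the images under $\iota_j$ of a fixed compact set. On these balls, the speed $s$ of a disc $f$ is uniformly comparable to $|(\pi_j\circ f)'|$.
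\end{lem}

\begin{proof}
Let the images of the $x_j$ converge in $\Mb$ to a point of a stratum $\prod_v\M_{0,N_v}$ of codimension $k$. The forgetful maps to the factors $\M_{0,N_v}$, together with one cross-ratio $q_\alpha$ for each node, are coordinates near any compact part of the stratum. Lift them to universal covers. This gives a map from $\T$ to $X=\HH^k\times\prod_v\T_{0,N_v}$, where $\T_{0,4}=\HH$. The lift $\tau_\alpha$ of $q_\alpha$ can be normalized so that, near $x_j$, the function $\Im\tau_\alpha+\log|q_\alpha|$ is a fixed smooth function of $q_\alpha$.

Compose with affine maps of the first $k$ factors, and with deck transformations of the others, so that the image of $x_j$ converges. This defines $\pi_j$, and the inverse of the coordinates lifts to $\iota_j$. The map $\pi_j$ does not increase distances, and $\iota_j\pi_j$ is the identity on $B(x_j,R)$ by analytic continuation. The last assertion follows from Lemma \ref{depth}(1).
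\end{proof}

It follows by compactness that a ball of radius $R$ in $\T$ contains at most $C_R$ points of any $1$-separated set.

We regard $X$ as a simply connected bounded domain. It is hyperconvex \cite{Krushkal}, and hence taut. The automorphism groups of $\T_{0,5}$ and $\T_{0,6}$ are discrete \cite{Royden}, \cite{EK}. By H. Cartan's theorem on products, a one-parameter group of automorphisms of $X$ therefore acts factor by factor, and trivially on a factor of dimension at least two.

Let $\OO$ be the set of holomorphic maps $f:\HH\to\HH$ that satisfy $f'=P(f)$ for some real polynomial $P$ of degree at most two. These are the complexified orbits of one-parameter groups. The set $\OO$ is closed, since a limit along which the polynomials are unbounded is constant. Solving the equation, we find that its nonconstant elements are
\begin{equation}\label{list}
at+t_0,\qquad x_0-\frac{a}{t+t_0},\qquad g(\omega e^{iat}),
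\end{equation}
where $a>0$, $\Im t_0\ge0$, $x_0\in\R$, $0<|\omega|\le1$, and $g:\D\to\HH$ is a M\"obius isomorphism. We call these maps \emph{affine}, \emph{inverted} and \emph{elliptic}.

\section{The boundary measure}

\subsection{Basic setup}

Suppose that Theorem \ref{thm1} fails. Then there are realizations $\om_j$ with simply connected slices, and numbers $\ep_j\to0$, for which the integral is finite. We usually omit the index $j$, assume that it is large, and pass to subsequences freely. \emph{Constants never depend on $j$.} We identify $\om$ with $\T$ and use the following notation.

\begin{itemize}
\item A \emph{leaf} is a component of the intersection of $\om$ with a line parallel to the $z_1$-axis. Its hyperbolic metric is $\rho|dz_1|$. From now on $\nabla,\Delta,\sigma,s$ refer to the leaves.
\item $\delta$ is the Euclidean distance to the boundary of the leaf. By Koebe's theorem $1/(2\delta)\le\rho\le2/\delta$. Since $\om$ is pseudoconvex, $-\log\delta$ is plurisubharmonic.
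\item $p=1-\ep$ and $dm=\rho^p\,dV$. By assumption, $m$ is a finite measure.
\item For each leaf we choose, measurably, a Riemann map $\ell$ from $\HH$ onto it. If $x=\ell(t_0)$, we put $\ell_x(t)=\ell(\Re t_0+t\Im t_0)$, so that $\ell_x(i)=x$.
\end{itemize}

On each leaf define the vector fields
\begin{equation}\label{defb}
\begin{split}
Q&=-\nabla\log\Im t,\\
b&=\nabla\log\rho^{p-2}+Q=(1+\ep)\nabla\log|\ell'|-\ep Q .
\end{split}
\end{equation}
By Koebe's theorem $b$ is bounded. It measures how far the leaf is from a half-plane.

\subsection{An integral identity}

\begin{lem}\label{identity}
Let $\chi$ and $W>0$ be bounded $C^2$ functions on $\T$ such that $\nabla\chi$, $\Delta\chi$, $\nabla\log W$ and $\Delta\log W$ are bounded. Put $b_W=b+\nabla\log W$. Then
\[
\int\big(\chi|b_W|^2+2b_W\cdot\nabla\chi+\Delta\chi\big)W\,dm=\int\chi\,(\ep-\Delta\log W)\,W\,dm .
\]
\end{lem}

\begin{proof}
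The density of $Wm$ with respect to hyperbolic area on a leaf is $\phi=W\rho^{p-2}$. It is integrable on almost every leaf. We have $|Q|=1$, $\dv Q=1$ and $\Delta\log\rho=1$. Hence $\nabla\log\phi=b_W-Q$ and $\dv b_W=\Delta\log W-\ep$. So the field $\chi\phi(b_W+Q)+\phi\nabla\chi$ has divergence
\[
\phi\,\big(\chi(|b_W|^2+\Delta\log W-\ep)+2b_W\cdot\nabla\chi+\Delta\chi\big).
\]
The field and its divergence are integrable and the leaf is complete, so the divergence has integral zero. Now integrate over the leaves.
\end{proof}

For a vector $\mathbf r=(r_\alpha)$ with all $r_\alpha\ge1$, set
\[
W_{\mathbf r}=\prod_\alpha(1+y_\alpha/r_\alpha)^{-2},\qquad Z(\mathbf r)=\int W_{\mathbf r}\,dm .
\]
These weights are tempered. Taking $\chi=1$ and $W=W_{\mathbf r}$ gives
\begin{equation}\label{exact}
\int\Big(|b_W|^2+2\sum_\alpha\frac{|\nabla y_\alpha|^2}{(r_\alpha+y_\alpha)^2}-2\sum_\alpha\frac{\Delta y_\alpha}{r_\alpha+y_\alpha}\Big)W_{\mathbf r}\,dm=\ep Z(\mathbf r).
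\end{equation}
Since $|\Delta y_\alpha|\le C$, it follows that
\begin{equation}\label{energy}
\int\Big(|b|^2+\sum_\alpha\frac{|\nabla y_\alpha|^2}{(r_\alpha+y_\alpha)^2}\Big)W_{\mathbf r}\,dm\le C\Big(\ep+\frac1{\min r_\alpha}\Big)Z(\mathbf r).
\end{equation}

\subsection{Monotonicity in the depth}

\begin{lem}\label{mono}
Let $\nu$ be $m$ or $\sigma^pm$. If $0\le a'_\alpha\le a_\alpha$ for all $\alpha$, then
\[
\nu\{|y_\alpha-a_\alpha|\le1\text{ for all }\alpha\}\le C\,\nu\{|y_\alpha-a'_\alpha|\le C\text{ for all }\alpha\}.
\]
\end{lem}

\begin{proof}
Cover $\Mb$ by finitely many polydiscs with coordinates $(q,t)$, in which the boundary is $q_1\cdots q_k=0$. Use the coordinates $(\log q,t)$ on the sheets of $\T$ above such a chart. On each sheet, the density of $\nu$ is uniformly comparable to $\delta^{-p}|\mathrm{Jac}|^2$ or to $|v|^p|\mathrm{Jac}|^2$. Here $\mathrm{Jac}$ is the Jacobian of the map to $\om$, and $v$ is the field $\partial/\partial z_1$ written in the chart $(q,t)$. Both functions are plurisubharmonic.

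Their sum over all sheets is integrable, so it agrees almost everywhere with a plurisubharmonic function. Its average over $\arg q_i$ is convex in $\log|q_i|$, nonnegative, and integrable near $-\infty$ for almost all values of the other variables. It is therefore nondecreasing in $|q_i|$. The lemma follows from Lemma \ref{depth}(1).
\end{proof}

We use two consequences, both obtained by summing over unit cubes.

\begin{itemize}
\item \emph{Tails.} Let $W$ be the product of $(1+y_\alpha/r)^{-2}$ and a function of the other depths that changes by a bounded factor under bounded changes of those depths. Then $\{y_\alpha\ge Ar\}$ carries at most a fraction $C/A$ of the mass of $W\nu$.
\item \emph{Lowering.} Let $1\le r\le K$. Replacing a condition $y_\alpha\le K$ by $y_\alpha\le r+C$, while relaxing the conditions on the other depths by $C$, retains at least a fraction $cr/K$ of the $\nu$-measure.
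\end{itemize}

\section{Rescaling at typical points}

The following proposition takes the place of rescaling at a smooth boundary point.

\begin{prop}\label{rescale}
Let $W_j$ be bounded tempered weights and put $M_j=\int W_j\,dm_j$. Let $E_j\subset\T$ be measurable sets with $\int_{E_j}W_j\,dm_j\ge cM_j$.
\begin{enumerate}
\item Along a subsequence, there are $x_j\in E_j$ with $s(x_j)$ bounded away from zero.
\item Suppose also that for every $R$, the integral of $|b|^2W_j\,dm_j$ over the $R$-neighbourhood of $E_j$ is $o(M_j)$. Then the $x_j$ can be chosen so that, in a model, $\pi_j\circ\ell_{x_j}$ converges. The components of the limit in the factors $\HH$ belong to $\OO$, and any other component is constant.
\end{enumerate}
In particular, in case (2), $\sigma(x_j)\to0$ if the model is $\T$ or $\HH\times\T_{0,5}$.
\end{prop}

\begin{proof}
\textbf{Step 1: Choosing a ball.} Take a maximal $1$-separated set in $\T$. For a point $o$ of this set, let $e(o)=m_j(E_j\cap B(o,1))$, and discard the points with $e(o)=0$. Temperedness and bounded overlap give
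\[
\sum_o W_j(o)e(o)\ge cM_j,\qquad \sum_oW_j(o)\,m_j(B(o,R))\le C_RM_j .
\]
In case (2) we also have $\sum_oW_j(o)\int_{B(o,R)}|b|^2dm_j\le\eta_j(R)M_j$, with $0<\eta_j(R)\to0$. Divide these upper bounds by $2^RC_R$ and $2^R\eta_j(R)$ respectively, sum over $R\in\mathbb N$, and compare with the lower bound. We obtain points $o_j$ such that the measures $\mu_j=m_j/e(o_j)$ satisfy, for every $R$,
\[
\sup_j\mu_j(B(o_j,R))<\infty,\qquad\text{and in case (2)}\quad\int_{B(o_j,R)}|b|^2d\mu_j\to0 .
\]
Take a model $X$ at $o_j$. We regard $\iota_j$ as a map into $\om_j$.

\textbf{Step 2: A limiting vector field.} Choose a holomorphic function $g_j$ with $e^{pg_j}=(\det d\iota_j)^2/e(o_j)$. For $u\in X$ set
\[
\Phi_j(u,t)=\pi_j\big(\iota_j(u)+te^{g_j(u)}(1,0,\dots,0)\big).
\]
Let $D_j(u)\subset\C$ be the leaf through $\iota_j(u)$ in the coordinate $t$, and let $\Theta_j(u)$ be its hyperbolic density at $0$. By the choice of $g_j$, the Lebesgue density of $\iota_j^*\mu_j$ is $\Theta_j^p$. This is comparable to a plurisubharmonic function, so by Step 1 the $\Theta_j$ are locally uniformly bounded. It follows that the sets $\iota_j^{-1}(E_j)$ meet a fixed compact set in Lebesgue measure at least $c$. It also follows that a subsequence of the $\Phi_j$ converges near $X\times\{0\}$ to a holomorphic map $\Phi$.

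Let $\xi_j=\partial_t\Phi_j(\cdot,0)$ and $\xi=\lim\xi_j$. Suppose that $\xi\equiv0$. Then the integral curve of $\xi_j$ through $u$ exists on a disc whose radius tends to infinity. It gives a map of this disc into $D_j(u)$ with derivative $1$ at the origin. The Schwarz lemma gives $\Theta_j\to0$ locally uniformly, contrary to $\mu_j(B(o_j,1))\ge1$.

Thus $X^0=\{\xi\neq0\}$ is the complement of a proper analytic set. The speed $s\circ\iota_j$ is locally comparable to $|\xi_j|/\Theta_j$. Choosing points of $\iota_j^{-1}(E_j)$ in a fixed compact subset of $X^0$ proves (1). Since $s$ is bounded, we also have $\Theta_j\ge c|\xi_j|$ locally.

\textbf{Step 3: The leaves become half-planes.} Assume now the hypothesis of (2). The function $\rho$ varies by a bounded factor on unit discs in the leaves. So Step 1, Fubini's theorem and the lower bound on $\Theta_j$ show the following, along a subsequence: for almost every $u$, the mean of $|b|^2$ over the unit disc about $\iota_j(u)$ in its leaf tends to zero. By \eqref{defb}, every limit of the Riemann maps $\HH\to D_j(u)$ induced by $\ell_{\iota_j(u)}$ is then affine. Its image is a half-plane $\{\Re(ht)<1/2\}$ with $h\ne0$.

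To see that $h$ does not depend on the subsequence, consider
\[
V_j(u,\lambda)=\log\max\{|\lambda-1/t|:\ t\in\widehat\C\setminus D_j(u)\}.
\]
The number $e^{-V_j}$ is the radius of the largest disc about $w=0$ that is mapped into $D_j(u)$ by $t=w/(1+\lambda w)$. It is a Hartogs radius of a pseudoconvex set, so $V_j$ is plurisubharmonic. The $V_j$ are locally bounded above and $V_j\ge\log|\lambda|$. A subsequence therefore converges in $L^1_{loc}$ and almost everywhere.

Convergence of $D_j(u)$ to the half-plane above forces $V_j(u,\lambda)\to\log(|\lambda-h|+|h|)$, and this function determines $h$. So for almost every $u$ the domains $D_j(u)$ converge to
\[
D(u)=\{t:\Re(h(u)t)<1/2\},
\]
and $\log(|\lambda-h(u)|+|h(u)|)$ agrees almost everywhere with a plurisubharmonic function. As $2|h|=\lim\Theta_j$, the function $|h|$ is locally bounded on $X$ and locally bounded below on $X^0$. Lemma \ref{halfplanes} of the Appendix gives a nowhere vanishing holomorphic function $a$ on $X^0$ with $h/a>0$ almost everywhere.

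\textbf{Step 4: The flow.} We claim that $\Psi_t(u)=\Phi(u,it/a(u))$ is the local flow of the field $i\xi/a$ on $X^0$. For small $t$ put $u'=\Phi_j(u,t)$ and $k_j=e^{g_j(u')-g_j(u)}$. Then
\[
\xi_j(u')=k_j\,\partial_t\Phi_j(u,t),\qquad D_j(u')=(D_j(u)-t)/k_j .
\]
By the first equation, $k_j$ converges to a holomorphic function $k$ with $k(u,0)=1$. Passing to the limit in measure in the second, we find that $h(\Phi(u,t))$ is a positive multiple of $kh(u)$ almost everywhere. So the holomorphic function $a(\Phi(u,t))/(ka(u))$ is positive, and hence equal to $1$. Together with the first equation, this proves the claim.

For almost every $u$, tautness shows that $\Phi(u,\cdot)$ extends to a map $D(u)\to X$. Since $h/a>0$, the curve $t\mapsto\Psi_t(u)$ then extends to a half-plane containing $\HH\cup\R$. By the theorems of Montel and Morera, $\Psi$ extends to a holomorphic map $\HH\times X^0\to X$. It extends to $\HH\times X$ by Riemann's theorem, and takes values in $X$ by hyperconvexity.

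For real $t$, the maps $\Psi_{t+i\eta}$ converge on a dense set as $\eta\downarrow0$, and hence converge to a self-map $\Psi_t$ of $X$. In the same way, $\Psi_t$ is continuous in $t\in\HH\cup\R$. The law $\Psi_t\Psi_{t'}=\Psi_{t+t'}$ persists by analytic continuation and continuity. Thus $(\Psi_t)_{t\in\R}$ is a one-parameter group of automorphisms of $X$.

For almost every $u$, the maps $\pi_j\circ\ell_{\iota_j(u)}$ converge to a complexified orbit of this group. By \S2.2, such an orbit has the form stated in (2). By Egorov's theorem, the convergence is uniform on a compact subset of $X^0$ large enough to meet every $\iota_j^{-1}(E_j)$. Choose $x_j$ from these intersections. Since $\OO$ is closed, (2) follows.

Finally, the factor $\HH$ of $\HH\times\T_{0,5}$ corresponds to a coordinate $q$ with $|\nabla q|\to0$. This gives the last assertion.
\end{proof}

Applying (1) to sets $\{s\le\eta_j\}$ with $\eta_j\to0$ gives:

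\begin{cor}\label{speed}
For bounded tempered weights, $\int W\,dm\le C\int s^2W\,dm$.
\end{cor}

\section{Proof of Theorem \ref{thm1}}

When all $r_\alpha$ equal $r$, we write $W_r$ and $Z(r)$, and we put $J(r)=Z(r)/r$. Note that $Z(Ar)\le A^6Z(r)$ for $A\ge1$. The scales $r$, $r_\alpha$ and $K$ below lie in $[1,1/\ep]$. Thus \eqref{energy} gives $\int|b|^2W_r\,dm\le CJ(r)$.

\subsection{Motion along the strata}

\begin{lem}\label{moving}
For each $\Lambda$ there is an $r_0$ such that if $\min r_\alpha\ge r_0$ and $\max r_\alpha\le\Lambda\min r_\alpha$, then $\int\sigma^2W_{\mathbf r}\,dm\ge cZ(\mathbf r)$. The constant $c$ does not depend on $\Lambda$.
\end{lem}

\begin{proof}
For dyadic $t\le r_\alpha$, apply \eqref{energy} with $r_\alpha$ replaced by $t$ to estimate the integral of $s_\alpha^2W_{\mathbf r}$ over $\{t\le1+y_\alpha\le2t\}$. On $\{y_\alpha\ge r_\alpha\}$ apply \eqref{energy} directly. Summing, we get
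\begin{equation}\label{cusp}
\int_{y_\alpha\ge L}s_\alpha^2W_{\mathbf r}\,dm\le C\Big(\frac1L+\frac{1+\log(r_\alpha/\min\mathbf r)}{\min\mathbf r}\Big)Z(\mathbf r).
\end{equation}
Now use Corollary \ref{speed} and the bound $s_\alpha\le C_L\sigma$ on $\{y_\alpha\le L\}$, with $L$ large.
\end{proof}

\begin{lem}\label{face}
\emph{(1)} We have $Z(1)\le CJ(r)$.

\emph{(2)} Let $N=6$ and let $\gamma$ have type $2$. Let $W=g(y_\gamma)\prod_{\alpha\neq\gamma}(1+y_\alpha)^{-2}$, where $g$ is bounded and $\log g(y)$ is uniformly Lipschitz in $\log(1+y)$. Then
\[
\int W\,dm\le C\int(|b|^2+s_\gamma^2)W\,dm .
\]
\end{lem}

\begin{proof}
Suppose that (2) fails along a sequence. By the tail estimate there are $L$ and $\eta_j\to0$ such that the set
\[
E_j=\{s_\gamma\le\eta_j,\ y_\alpha\le L\text{ for all }\alpha\neq\gamma\}
\]
carries half of the mass of $Wm$. A model at points of $E_j$ is $\T$ or $\HH\times\T_{0,5}$. Proposition \ref{rescale} gives $x_j\in E_j$ with $s(x_j)\ge c$ and $\sigma(x_j)\to0$. This is impossible, since $s\le C_L\sigma+\eta_j$ on $E_j$.

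The same argument with $E_j=\{|y|\le L\}$ shows that $Z(1)\le C\int|b|^2W_1\,dm$. As $W_1\le W_r$, this gives (1).
\end{proof}

\subsection{Growth of the mass}

\begin{lem}\label{growth}
If $N=6$, there is a $\theta>0$ such that $J(r)\ge cr^\theta Z(1)$.
\end{lem}

\begin{proof}
Call a dyadic scale $r$ \emph{good} if $Z(t)\le(t/r)^{1/2}Z(r)$ for all dyadic $t\le r$. We claim that there are constants $A,r_0,c$ such that every good $r\ge r_0$ satisfies
\begin{equation}\label{goodscale}
\int_{r/A\le|y|\le Ar}|b|^2\,dm\ge cJ(r).
\end{equation}
If not, there are good scales $r=r_j\to\infty$ for which the left side is $o(J(r))$ for every $A$.

Take $r_\alpha=r$ for $\alpha$ of type $2$, and $r_\alpha=r/\Lambda$ for $\alpha$ of type $3$. By \eqref{exact},
\[
\int\sum_{\alpha\text{ of type }3}\frac{-\Delta y_\alpha}{1+y_\alpha/r_\alpha}\,W_{\mathbf r}\,dm\le\frac C\Lambda Z(\mathbf r).
\]
By Lemma \ref{moving} and the tail estimate, the integral of $\sigma^2W_{\mathbf r}$ over a box $\{y_\alpha\le Cr_\alpha\text{ for all }\alpha\}$ is at least $cZ(\mathbf r)$. Let $S$ be the set where all depths of type $3$ are at most $L$. On $S$, the sum above is at least $-C\sigma^2$. Off $S$ it is nonnegative, and within the box it is at least $c\sigma^2-Ce^{-L/2}$, by Lemma \ref{depth}(4). These constants do not depend on $L$ or $\Lambda$. Fixing $L$ and $\Lambda$ large, we get
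\[
\int_S\sigma^2W_{\mathbf r}\,dm\ge cZ(\mathbf r)\ge c'Z(r).
\]

For large constants $A_0$ and $L'$, the following parts of this integral are small fractions of it: the part where $|y|>A_0r$, by the tail estimate; the part where $|y|<r/A_0$, since $r$ is good; and the part where three depths exceed $L'$, by Lemma \ref{depth}(3). On what remains, the largest depth has type $2$. Lowering the second largest depth, we find a $\gamma$ of type $2$ such that
\begin{gather*}
\int_{S'}\sigma^p\,dm\ge cJ(r),\quad\text{where}\\
S'=\{r/C\le y_\gamma\le Cr,\ y_\alpha\le C\text{ for }\alpha\neq\gamma\}.
\end{gather*}

Apply Lemma \ref{face}(2) with $g(y)=\min\{(1+y)/r,\ r/(1+y)\}^8$. On $\{t\le1+y_\gamma\le2t\}$, inequality \eqref{energy} for $W_t$ bounds the integral of $(|b|^2+s_\gamma^2)W$ by $C\min\{t/r,r/t\}^2J(r)$. Summing over dyadic $t$ gives $\int W\,dm\le CJ(r)$.

Since $W\ge c$ on $S'$, the set $E_j=S'\cap\{\sigma\ge c\}$ carries a definite fraction of $Wm$ when $c$ is small. Its $R$-neighbourhood lies in $\{r/A\le|y|\le Ar\}$ for some $A=A(R)$. So Proposition \ref{rescale}(2) applies, with model $\HH\times\T_{0,5}$, and gives points of $E_j$ at which $\sigma\to0$. This contradiction proves \eqref{goodscale}.

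Summing \eqref{goodscale} over the good scales $t\in[r_0,r]$ gives $\sum J(t)\le CJ(r)$. Taking $r$ itself good, we see that these partial sums grow geometrically in the number of terms. The first term is at least $cZ(1)$ by Lemma \ref{face}(1). The same lemma gives $Z(t)t^{-1/2}\ge ct^{1/2}Z(1)$, while $Z(t)t^{-1/2}$ grows by at most a bounded factor when $t$ doubles. So there are at least $c\log r-C$ good scales below $r$, and the lemma follows.
\end{proof}

\subsection{Linear growth near a stratum}

We now fix a top scale $K$ and put $\kappa=J(K)$. If $N=5$, let $K=1/\ep$. If $N=6$, let $K$ maximize $J(t)t^{-\theta/2}$ over dyadic $t\le1/\ep$. In that case Lemma \ref{growth} gives
\begin{equation}\label{top}
Z(1)=o(\kappa),\qquad \sum_{t\le K\text{ dyadic}}J(t)\le C\kappa .
\end{equation}
In both cases $K\to\infty$.

For $N=6$ we shall single out an index $\gamma$ of type $2$. Write $y'=(y_\alpha)_{\alpha\neq\gamma}$, and let $W_{r,K}$ and $Z(r,K)$ correspond to $r_\gamma=K$ and $r_\alpha=r$ for $\alpha\ne\gamma$. For $N=5$ there is no $\gamma$: we have $y'=y$ and $W_{r,K}=W_r$, and all terms and conditions involving $\gamma$ are to be omitted.

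\begin{lem}\label{linear}
For a suitable $\gamma$ and a constant $r_0$, we have
\begin{align*}
Z(r,K)&\le Cr\kappa &&\text{for }1\le r\le K,\\
\int_{|y'|\le r}\sigma^pW_K\,dm&\ge cr\kappa&&\text{for }r_0\le r\le K.
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{moving}, the tail estimate and Lemma \ref{depth}(3), the measure $\sigma^pm$ gives mass at least $cK\kappa$ to the set where $|y|\le CK$ and at most $d-1$ depths exceed a constant $L$. For $N=6$, consider the part of this set where no depth of type $2$ exceeds $L$. There at most one depth exceeds $L$, so by lowering, this part has mass at most $CKZ(1)=o(K\kappa)$. Hence, for some $\gamma$, mass $cK\kappa$ lies where at most one coordinate of $y'$ exceeds $L$. Lowering that coordinate gives the second inequality.

For the first, we begin with the estimate
\begin{equation}\label{gamma}
\int s_\gamma^2W_{r,K}\,dm\le CZ(r)+C\kappa .
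\end{equation}
Indeed, by \eqref{energy}, the part where $t\le1+y_\gamma\le2t$ contributes at most $CZ(r)/t$ if $t\le r$, and at most $CJ(t)$ if $r\le t\le K$. The part where $y_\gamma\ge K$ contributes at most $C\kappa$. Now sum and use \eqref{top}.

Lemma \ref{face} now gives $Z(1,K)\le C\kappa$, which settles the case of bounded $r$. For large $r$, Corollary \ref{speed}, \eqref{cusp} for $\alpha\neq\gamma$, and \eqref{gamma} give
\[
Z(r,K)\le C\int\sigma^2W_{r,K}\,dm+Cr\kappa .
\]
For large $L$, the part of the integral where $d$ depths exceed $L$ can be absorbed on the left. The part where $y_\gamma\le L$ is at most $CZ(r)\le Cr\kappa$. Elsewhere at most one coordinate of $y'$ exceeds $L$, and Lemma \ref{mono} bounds this part by $CrZ(1,K)$.
\end{proof}

\subsection{The corners}

Let $W=W_K$ and $\mu=Wm/\kappa$. By \eqref{energy} and Lemma \ref{linear}, we have $\int(|b|^2+|b_W|^2)\,d\mu\le C$ and
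\begin{equation}\label{bounds}
\mu\{|y'|\le r\}\le Cr,\qquad\int_{|y'|\le r}|\nabla y'|^2d\mu\le Cr^2\qquad(1\le r\le K).
\end{equation}
By the pigeonhole principle we can choose $Y=Y_j\to\infty$, as slowly as we like, with
\begin{equation}\label{quiet}
\int_{\sqrt Y\le|y'|\le Y^2}(|b|^2+|b_W|^2)\,d\mu\to0 .
\end{equation}
We require that $Y=o(K)$ and, if $N=6$, that $Z(Y^3)=o(\kappa)$. The latter is possible by \eqref{top}. For $N=6$ it implies that $\{|y'|\le Y^2,\ y_\gamma\le Y^3\}$ has $\mu$-measure $o(1)$. So we may assume that $y_\gamma\ge Y^3$ whenever we integrate a bounded function over $\{|y'|\le Y^2\}$. Then $y'$ has at most two nonzero coordinates.

Let $y_*$ be the second largest coordinate of $y'$. We claim that the tempered weight
\[
\widetilde W=W_{Y,K}\Big(\frac{1+y_*}{Y+y_*}\Big)^2
\]
satisfies
\begin{equation}\label{cornermass}
\int\widetilde W\,dm\le C\kappa .
\end{equation}
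By Corollary \ref{speed}, it suffices to bound the integral of $s^2\widetilde W$. The region $y_\gamma\le1$ contributes at most $CZ(Y)=o(\kappa)$, and the term $s_\gamma^2$ is covered by \eqref{gamma}. For the two largest coordinates of $y'$ we have $s_\alpha^2\widetilde W\le|\nabla y_\alpha|^2W_{Y,K}/(Y+y_\alpha)^2$, whose integral is at most $CZ(Y,K)/Y\le C\kappa$. Finally $\sigma^2\le C(e^{-y_*}+e^{-y_\gamma})$, and these two terms contribute at most $CY^{-2}Z(Y,K)$ and $CZ(Y)$. This proves \eqref{cornermass}.

Let $\mathcal H$ be the space of holomorphic maps $f:\HH\to\HH^2$ modulo real translations of the target. The map $f\mapsto\Im f(i)\in(0,\infty)^2$ is proper. Call $\{\alpha,\beta\}$ a \emph{corner} if $D_\alpha\cap D_\beta\cap D_\gamma$ is a point. For $x$ with $y_\alpha,y_\beta\ge\sqrt Y$ and $y_\gamma\ge Y^2$, define
\[
f_x=Y^{-1}(\tau_\alpha,\tau_\beta)\circ\ell_x\in\mathcal H,
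\]
with $\tau_\alpha,\tau_\beta$ as in the proof of Lemma \ref{model}. The function $y_\alpha-\Im\tau_\alpha$ and its gradient are bounded there. By \eqref{cornermass}, a subsequence of the images of $\mu$ under $x\mapsto f_x$ converges vaguely to a Radon measure $\PP$ on $\mathcal H$.

\begin{lem}\label{corner}
The measure $\PP$ is carried by $\OO\times\OO$. It is invariant under precomposition with affine automorphisms of $\HH$, and for all $r>0$
\begin{equation}\label{fisher}
\int_{|\Im f(i)|<r}|f'(i)|^2\,d\PP\le Cr^2 .
\end{equation}
\end{lem}

\begin{proof}
If $\PP$ is not carried by $\OO\times\OO$, there is an open set of positive measure whose closure is compact and misses $\OO\times\OO$. Let $E_j$ be its preimage. By \eqref{quiet} and \eqref{cornermass}, Proposition \ref{rescale}(2) applies with the weight $\widetilde W$, and gives a contradiction.

For an affine automorphism $g$ of $\HH$, the bijection $x\mapsto\ell_x(g(i))$ replaces $f_x$ by $f_x\circ g$. It moves points a bounded distance along the leaves, and preserves the measure $|dt|^2/\Im t$ on each leaf. The density of $\mu$ with respect to that measure has logarithmic gradient $b_W$. So the Radon--Nikodym derivative of the bijection is bounded. By \eqref{quiet}, it tends to $1$ in $\mu$-measure on the preimage of any compact subset of $\mathcal H$. This proves invariance.

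Inequality \eqref{fisher} follows from \eqref{bounds}.
\end{proof}

\subsection{The balance of fluxes}

Let $\psi(y')$ be a regularized maximum of the coordinates of $y'$. We take it homogeneous of degree one, smooth away from $0$, and nondecreasing in each coordinate. We also require that $|y'|\le\psi\le2|y'|$, with $\psi=|y'|$ when $y_*\le|y'|/2$.

Fix a small $\eta>0$. Let $k$ be a nonincreasing $C^2$ function that equals $(2-t)_+^3$ for $t\ge\eta$, is constant on $[0,\eta/2]$, and satisfies $|k'|\le C$ and $|k''|\le C/\eta$. Put
\[
\chi_0=k\circ\psi,\qquad\chi=\chi_0(y'/Y).
\]
The constants below do not depend on $\eta$.

Apply Lemma \ref{identity} to $\chi$ and $W$, and divide by $\kappa$. Since $\ep-\Delta\log W\le C/K$, the right side is at most $CY/K$, which tends to zero. By \eqref{bounds}, \eqref{quiet} and the Cauchy--Schwarz inequality, $\int b_W\cdot\nabla\chi\,d\mu\to0$. Hence
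\begin{equation}\label{upper}
\limsup\int\Delta\chi\,d\mu\le0 .
\end{equation}
Write $\Delta\chi=I_1+I_2$, where
\[
I_1=Y^{-1}\sum_\alpha\partial_\alpha\chi_0\,\Delta y_\alpha,\qquad I_2=Y^{-2}\sum_{\alpha,\beta}\partial_\alpha\partial_\beta\chi_0\,\nabla y_\alpha\cdot\nabla y_\beta .
\]

We have $\partial_\alpha\chi_0\le0$, with equality unless $y_\alpha\ge\eta Y/8$. So $I_1\ge0$ by Lemma \ref{depth}(2). On the set where $\eta Y\le|y'|\le Y$ and $y_*\le\sqrt Y$, Lemma \ref{depth}(4) gives $I_1\ge(c\sigma^2-o(1))/Y$. By Lemma \ref{linear}, \eqref{bounds} and H\"older's inequality, $\int_{|y'|\le Y}\sigma^2d\mu\ge cY$. The part of this integral where $|y'|<\eta Y$ is at most $C\eta Y$, and the part where $y_*>\sqrt Y$ is $o(Y)$. Therefore
\[
\liminf\int I_1\,d\mu\ge c-C\eta .
\]

By \eqref{bounds}, the integral of $|I_2|$ over $\{\psi(y')\le\eta Y\}$ is at most $C\eta$. Outside this set $k''\ge0$. So $I_2$ can be negative there only if $y'/Y$ lies in a fixed compact subset of the open quadrant of some corner. Let $\vartheta$ be a continuous cutoff with compact support in these quadrants, equal to $1$ on those compact subsets. Then $(1-\vartheta(y'/Y))I_2\ge0$ where $\psi(y')\ge\eta Y$, and
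\[
\int\vartheta(y'/Y)\,I_2\,d\mu\longrightarrow\sum_{\text{corners}}\int\vartheta(\Im f(i))\,\Delta(\chi_0\circ\Im f)(i)\,d\PP(f).
\]
Here we used that $\Im f$ is harmonic. Let $\vartheta$ increase to $1$. By Lemma \ref{corner} and Lemma \ref{flux} of the Appendix, the right side tends to a nonnegative number. Thus $\liminf\int I_2\,d\mu\ge-C\eta$.

For small $\eta$, these two estimates contradict \eqref{upper}. This proves that the integral in Theorem \ref{thm1} diverges for some $\ep>0$ independent of $\om$.

If the upper box dimension of $\partial\om$ were less than $2d-1+\ep$, the $r$-neighbourhood of $\partial\om$ would have volume $O(r^{1-\ep'})$ for some $\ep'<\ep$, and the integral would converge. This completes the proof of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

We use standard facts on quasiconformal maps from \cite{Ahlfors}. For a compactly supported Beltrami coefficient $\mu$, let $w^\mu$ be the solution normalized by $w^\mu(z)=z+O(1/z)$.

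Let $B\subset\C^e$ be a bounded domain with a holomorphic map to the universal Teichm\"uller space. Locally in $B$, this map is represented by a holomorphic family of coefficients $\mu_t$ supported in $\overline\D$. The restriction of $w^{\mu_t}$ to $\C\setminus\D$ depends only on $t$. The associated \emph{fibre space} is
\[
\mathcal F=\{(t,z):\ t\in B,\ z\in w^{\mu_t}(\D)\}.
\]

\begin{prop}\label{fibre}
If $\dim_H\partial B=2e-1$, then $\mathcal F$ is biholomorphic over $B$ to a bounded domain $\om$ whose fibres are Jordan domains and for which $\dim_H\partial\om=2e+1$.
\end{prop}

\begin{proof}
For a coefficient $\nu$ supported in $\{1\le|z|\le2\}$, put
\[
G^\nu_t=w^{\mu_t+\nu}\circ(w^{\mu_t})^{-1}.
\]
This map is conformal on $w^{\mu_t}(\D)$. Its Beltrami coefficient, and hence the map itself, depends only on $t$ and $\nu$. The function $G^\nu_t(z)$ is continuous. On $\mathcal F$ it is holomorphic along the fibres and along the transverse graphs $t\mapsto(t,w^{\mu_t}(\zeta))$, so it is holomorphic. By Koebe's theorem it is bounded by $4$ on $\mathcal F$.

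Choose closed balls $B_j\subset B$ with centres $t_j$, so that every point of $B$ lies in infinitely many of them. Take them so small that $\mu_t$ is defined near $B_j$ and that $w^{\mu_t}\circ(w^{\mu_{t_j}})^{-1}$ is $K_j$-quasiconformal for $t\in B_j$, with $K_j\to1$. Such a sequence is obtained by listing finer and finer finite covers of an exhaustion of $B$.

Let $\nu_0=0$. Given $\nu_{j-1}$ and a small $r_j>0$, define $\nu_j$ on $\{1<|z|<1+r_j\}$ to be the reflection of $\mu_{t_j}$ in the unit circle, and put $\nu_j=\nu_{j-1}$ elsewhere. The coefficient $\mu_{t_j}+\nu_j$ is symmetric near the circle. So $w^{\mu_{t_j}+\nu_j}(\partial\D)$ is a real-analytic curve.

For $t\in B_j$, the maps $w^{\mu_t+\nu_j}\circ(w^{\mu_{t_j}+\nu_j})^{-1}$ are $K_j$-quasiconformal. On this curve they are uniformly $1/K_j$-H\"older, and they are Lipschitz in $t$ by the Cauchy estimates. So the compact set
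\[
\Sigma_j=\{(t,w^{\mu_t+\nu_j}(\zeta)):\ t\in B_j,\ |\zeta|=1\}
\]
is covered by $O(r^{-2e-K_j})$ balls of radius $r$ as $r\to0$. Choose a finite cover $\mathcal U_j$ of $\Sigma_j$ by open balls with
\[
\sum_{U\in\mathcal U_j}(\operatorname{diam}U)^{2e+K_j+1/j}\le2^{-j}.
\]

As $r_j\to0$, the coefficient $\nu_j$ tends to $\nu_{j-1}$ almost everywhere, with norm bounded away from $1$. Hence $G^{\nu_j}\to G^{\nu_{j-1}}$ uniformly on compact subsets of $B\times\C$. We can therefore choose the $r_j$ successively so small that:
\begin{itemize}
\item the maps $G^{\nu_j}$ converge locally uniformly to a map $G$;
\item each $G_t$ is injective;
\item for each $j$, the set $\{(t,G_t(w^{\mu_t}(\zeta))):t\in B_j,\ |\zeta|=1\}$ is still covered by $\mathcal U_j$.
\end{itemize}
For injectivity, consider pairs of points in one fibre, at distance at least $1/j$, in the $j$-th compact set of an exhaustion of $B\times\C$. It suffices that the changes after stage $j$ add up to less than a third of the least distance between the images of such a pair under $G^{\nu_j}$.

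The map $(t,z)\mapsto(t,G_t(z))$ is then a biholomorphism from $\mathcal F$ onto a bounded domain $\om$ with Jordan fibres. For every $j_0$, the part of $\partial\om$ over $B$ is covered by $\bigcup_{j\ge j_0}\mathcal U_j$. So it has Hausdorff dimension at most $2e+1$. The rest of $\partial\om$ lies in $\partial B\times\{|z|\le4\}$, which has dimension $2e+1$. The reverse inequality holds for every bounded domain in $\C^{e+1}$.
\end{proof}

By the Bers isomorphism theorem \cite{Bers}, $\T_{g,n+1}$ is such a fibre space over $\T_{g,n}$. Start from $\T_{0,4}\cong\T_{1,1}\cong\D$ and apply Proposition \ref{fibre} repeatedly. This settles genus $0$ and genus $1$. For genus $2$, start from $\T_{2,0}\cong\T_{0,6}$. The slices parallel to the last axis are Jordan domains. Finally, the universal cover of a Kodaira fibration is such a fibre space over $\D$. This proves Theorem \ref{thm2}. \qed

\appendix

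\section{}

\subsection{Pseudoconvex families of half-planes}

Inequality \eqref{BR} below is a form of the condition of Berndtsson and Ransford \cite{BR} for a family of discs to be an analytic multifunction. We need its degenerate case, with no regularity assumed.

\begin{lem}\label{halfplanes}
Let $X\subset\C^d$ be a simply connected domain, and $X^0$ the complement in $X$ of a proper analytic set. Let $h:X\to\C$ be measurable and locally bounded, with $|h|$ locally bounded below on $X^0$. Suppose that $\log(|\lambda-h(u)|+|h(u)|)$ agrees almost everywhere with a plurisubharmonic function on $X\times\C$. Then there is a nowhere vanishing holomorphic function $a$ on $X^0$ with $h/a>0$ almost everywhere.
\end{lem}

\begin{proof}
Put $r=|h|$. Letting $\lambda\to0$ shows that $L=\log r$ is plurisubharmonic on $X$, in the sense of distributions. Likewise
\[
\Re(\lambda h)+|\lambda|r=\lim_{T\to\infty}\big(|\lambda|\,(|T/\lambda+h|+r)-T\big)
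\]
is plurisubharmonic on $X\times\C^*$. Take $\lambda=\pm1,\pm i$. Since bounded plurisubharmonic functions lie in $W^{1,2}_{loc}$, so do $h$ and $r$.

Let $\partial,\bar\partial$ denote derivatives in a fixed complex direction, with parameter $w$. Let $h_\eta,r_\eta$ be mollifications of $h,r$. The function $\Re(\lambda h_\eta)+|\lambda|r_\eta$ is subharmonic in $w$ when $\lambda=\omega e^{kw}$ and $|\omega|=1$. Computing its Laplacian at $w=0$ and minimizing over $k\in\C$, we get
\begin{equation}\label{BR}
\partial\bar\partial r_\eta+\Re(\omega\,\partial\bar\partial h_\eta)\ge|\bar\partial r_\eta+\omega\,\bar\partial h_\eta|^2/r_\eta .
\end{equation}

This holds pointwise for all unimodular $\omega$, so we may take $\omega=e^{i\varphi}\bar h/r$ with $\varphi$ constant. Multiply by $\chi/r$, where $\chi\ge0$ is a test function on $X^0$. Integrate by parts and let $\eta\to0$. With $A=\bar\partial h/h$, the result is
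\[
-\Re\int\big(\partial(\chi/r)\,\bar\partial r+e^{i\varphi}\,\partial(\chi/h)\,\bar\partial h\big)\ge\int\chi\,|\bar\partial L+e^{i\varphi}A|^2 .
\]
Locally $h=e^{L+i\theta}$ with $\theta\in W^{1,2}$. We have $\partial h/h=2\partial L-\bar A$ and $\partial A=\partial\bar\partial L+i\partial\bar\partial\theta$. So in terms of the real distribution $P=\partial\bar\partial L-|A|^2$, the inequality reads
\[
P+\Re\big(e^{i\varphi}(P+i\,\partial\bar\partial\theta)\big)\ge0\quad\text{for all }\varphi .
\]
Hence $P\ge0$ and $\partial\bar\partial\theta=0$.

The direction was arbitrary, so $\theta$ is pluriharmonic. Thus, locally on $X^0$, the function $h$ is the product of a holomorphic function and a positive function $e^f$. The closed real form $df=2\Re(\bar\partial h/h)$ is defined on all of $X^0$. It lies in $L^2_{loc}(X)$, because $|A|^2\le\partial\bar\partial L$. A proper analytic set has zero $W^{1,2}$-capacity, so this form is closed on $X$. It therefore has a global primitive $f$, and $a=he^{-f}$ is the required function.
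\end{proof}

\subsection{Flux through a corner}

\begin{lem}\label{flux}
Let $\PP$ be a Radon measure on $\mathcal H$ with the properties in Lemma \ref{corner}. Let $\chi_0\ge0$ be a $C^2$ function with compact support in $[0,\infty)^2$. Assume that it does not depend on a coordinate while that coordinate is below a fixed positive constant. Then
\[
\int\Delta(\chi_0\circ\Im f)(i)\,d\PP(f)\ge0,
\]
and the integral converges absolutely.
\end{lem}

\begin{proof}
Absolute convergence follows from \eqref{fisher}. Let $U$ and $A$ be the generators of precomposition with translations and dilations, and put $\chi(f)=\chi_0(\Im f(i))$. The integrand is $(U^2+A^2-A)\chi$, and both flows preserve $\PP$. We split $\OO\times\OO$ into invariant sets, using the list \eqref{list}.

\textbf{Case 1:} \emph{A given component is affine,} say $at+t_0$. Then $Ua=0$ and $Aa=a$. By \eqref{fisher}, the support of $\chi$ meets $\{a\ge a_0\}$ in a set of finite measure, for each $a_0>0$. Let $a\vartheta(a)$ be a smooth convex approximation of $(a-a_0)_+$ that vanishes near $0$. Integration by parts gives
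\[
\int\vartheta(a)\,(U^2+A^2-A)\chi\,d\PP=\int\chi\,a\,(a\vartheta)''\,d\PP\ge0 .
\]
Now let $a_0\to0$.

\textbf{Case 2:} \emph{One component is constant, and the other is inverted with $t_0$ real.} Say that $f_1$ is constant. Subtract from $\chi$ the invariant function $\chi_0(\Im f_1,0)$. The difference is supported where $|\Im f(i)|$ is bounded and $\Im f_2(i)=|f_2'(i)|$ is bounded below. This set has finite measure by \eqref{fisher}. So the integral is zero by invariance.

\textbf{Case 3:} \emph{One component is inverted, and the other is inverted or elliptic.} We show that this set is null. Otherwise it has a subset $S$ of positive measure on which the parameters in \eqref{list} lie in a compact set. The translates $S_n=\{f(\cdot+n):f\in S\}$ have equal measure. They have bounded overlap, since translation shifts $\Re t_0$.

If the other component is elliptic, then $|\Im f(i)|\le C$ and $|f'(i)|\ge c$ on every $S_n$, contrary to \eqref{fisher}. If both are inverted, then $|\Im f(i)|$ and $|f'(i)|$ are comparable to $n^{-2}$ on $S_n$. Summing over $n_0\le n\le2n_0$ in \eqref{fisher} gives $cn_0^{-3}\PP(S)\le Cn_0^{-4}$, which fails for large $n_0$.

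\textbf{Case 4:} \emph{All remaining maps.} Either each component is constant or elliptic, or one is constant and the other is inverted with $\Im t_0>0$. Then $t\mapsto f(Tt)$ converges in $\mathcal H$ to a constant map, as $T\to\infty$ or as $T\to0$ respectively. By Poincar\'e recurrence, almost every such $f$ is constant, and then the integrand vanishes.
\end{proof}

\end{document}
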